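\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Sp}{\mathsf{Spec}}
\newcommand{\Vect}{\mathsf{Vect}_{\R}}
\newcommand{\OEpi}{\mathsf{OEpi}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\DeclareMathOperator{\nat}{\mathsf{nat}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\cobar}{\mathsf{cobar}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
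\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the classification of stable Weiss towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Malin and Taggart's classification of Weiss towers of
spectrum-valued functors. This includes the action on the derivatives of the
Koszul dual of the category of orthogonal surjections, the description of
polynomial functors as coalgebras, and the Kuhn--McCarthy square. The module
structure and the square both come from one vanishing statement: an
$n$-polynomial functor has no nonzero maps to a functor which vanishes in
dimensions at most $n$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
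Weiss calculus \cite{Weiss} attaches to a functor $F:\Vect\to\Sp$, from
Euclidean spaces to spectra, a tower of polynomial approximations
\[
F\longrightarrow\cdots\longrightarrow P_nF\longrightarrow P_{n-1}F
\longrightarrow\cdots\longrightarrow P_0F.
\]
The $n$-th layer is determined by a spectrum $\partial_nF$ with an action of
$O(n)$, the $n$-th derivative. These spectra do not record how the layers are
attached to one another. In Goodwillie calculus, McCarthy \cite{McCarthy} and
Kuhn \cite{Kuhn} described a single attachment by a pullback square, and Arone
and Ching \cite{AC} described all of them at once by a coalgebra structure on
the derivatives. Malin and Taggart \cite{MT} obtained the corresponding
classification in Weiss calculus, using a theory of Koszul duality for
categories. Our purpose is to deduce their classification directly from Weiss's
description of the layers.

\subsection{Main results}
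Let $\OEpi=\Vect^{\op}$, let $K(\OEpi)$ be its Koszul dual
(Definition~\ref{def:koszul}), and let $O(\ast)$ be the groupoid of orthogonal
groups. The classification consists of the following three statements, which
are \cite[Theorems C, D and E]{MT}. The second is the main theorem, and the
first is needed to formulate it.

\begin{mainthm}[Theorem~\ref{thm:module}]\label{main:module}
The Weiss derivatives lift to a colimit-preserving functor
\[
\partial_\ast:\Fun(\Vect,\Sp)\longrightarrow\RMod_{K(\OEpi)}.
\]
\end{mainthm}

Let $\C$ be either $O(\ast)$ or $K(\OEpi)$, regard $\partial_\ast$ as a functor
to right $\C$-modules, and let $\Phi$ be its right adjoint.

\begin{mainthm}[Theorem~\ref{thm:comonadic}]\label{main:comonadic}
For every $n\geq0$, the functor $\partial_\ast$ is comonadic on $n$-polynomial
functors and induces an equivalence of stable $\infty$-categories
\[
\poly{n}(\Vect,\Sp)\simeq
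\mathsf{CoAlg}^{\leq n}_{\partial_\ast\Phi}(\RMod_\C)
\]
with the $n$-truncated coalgebras. The Weiss tower of any functor $F$ is
naturally equivalent to the tower
$\cobar(\Phi,\partial_\ast\Phi,\partial_{\leq\ast}F)$ obtained from the
truncations of $\partial_\ast F$.
\end{mainthm}

Let $\DI_n(V)\subseteq S^{nV}$ be the linear fat diagonal, that is, the
one-point compactification of the space of non-injective linear maps
$\R^n\to V$. Let $D_{O(n)}$ be the adjoint sphere of $O(n)$.

\begin{mainthm}[Theorem~\ref{thm:square}]\label{main:square}
For every $n\geq0$ there is a pullback square, natural in $F$ and $V$,
\[
\begin{tikzcd}
P_nF(V)\ar[r]\ar[d] &
(D_{O(n)}^\vee\wedge S^{nV}/\DI_n(V)\wedge\partial_nF)^{hO(n)}\ar[d]\\
P_{n-1}F(V)\ar[r] & (\Sigma\DI_n(V)\wedge\partial_nF)_{hO(n)}.
\end{tikzcd}
\]
\end{mainthm}

The proofs use Weiss's basic theorems and the Barr--Beck--Lurie theorem. Klein's
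norm map enters only to write the upper right corner of the square as homotopy
fixed points. From Koszul duality we need only the definitions. For
completeness, Section~\ref{sec:biduality} gives a brief proof of the two
biduality results \cite[Theorems A and B]{MT}; nothing else depends on that
section.

\subsection{Similarities and differences with earlier work}
We use the same Koszul dual and the same formula for the module structure as
Malin and Taggart, who credit the underlying ideas to Behrens and Espic. To
identify that formula with the derivatives, they compute the derivatives of
representable functors from Miller's splitting \cite{Miller} and compare models
by Atiyah duality. To obtain the square, they construct a second, ``fake''
tower and identify the comparison of layers with a norm map. That step rests on
their biduality theorem and on the computation by Arone, Dwyer and Lesh
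\cite{ADL} of the maps between homogeneous functors of different degrees.

All of these steps are replaced here by Lemma~\ref{lem:vanish}, the vanishing
statement of the abstract. What makes this possible is that $S^{U\otimes V}$ is
symmetric in $U$ and $V$. In one variable it generates the homogeneous
functors, and in the other it is the transform of a representable functor. The
lemma therefore applies on both sides of the transform, and we never need to
know the derivatives of a representable. A further application produces the
Kuhn--McCarthy square, without using the comonad.

Lemma~\ref{lem:vanish} itself is not new. Barnes, K\k{e}dziorek and Taggart
\cite{BKT} classify polynomial functors by their cross-effects, and also by
their values in low dimensions; see \cite{ACcross} for the analogues in
Goodwillie calculus. The lemma is one inclusion in \cite[Theorem B]{BKT}, and we
repeat their short argument. In Theorem~\ref{main:comonadic}, the idea of
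splitting a cosimplicial object one layer at a time is due to Arone and Ching
\cite{AC} and is also used in \cite{MT}; see \cite{Glasman} for a related
comonadicity theorem. We apply it directly to the hypothesis of the
Barr--Beck--Lurie theorem, which makes a preliminary completion theorem
unnecessary.

\subsection{Notation and conventions}
We work in stable $\infty$-categories, with mapping spectra $\Map$. Exact
functors are automatically spectrally enriched. Suspension spectra are often
left implicit, and $X^\vee$ is the Spanier--Whitehead dual of $X$.

The morphisms of $\Vect$ are the linear isometric embeddings. We put
$\F=\Fun(\Vect,\Sp)$ and write $\nat$ for its mapping spectra. The
representable functors are $R_V=\Sigma^\infty_+\Vect(V,-)$. We write
$S^{U\otimes-}$ for $V\mapsto\Sigma^\infty S^{U\otimes V}$, and $S^{n(-)}$ when
$U=\R^n$.

Let $\G_n\simeq BO(n)$ be the groupoid of $n$-dimensional inner product spaces.
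To keep track of actions, we regard Borel $O(n)$-spectra as functors
$\G_n^{\op}\to\Sp$. A colimit-preserving functor from $\Sp^{BO(n)}$ to a stable
$\infty$-category is determined by its restriction along the Yoneda functor
$U\mapsto\Sigma^\infty_+\G_n(-,U)$.

\section{Directed categories and their Koszul duals}

In this section we recall the definitions from \cite[\S\S3--4]{MT} which appear
in the main results.

\subsection{Truncation of right modules}
\begin{definition}
A spectral category $\C$ with objects $0,1,2,\dots$ is \emph{directed} if
$\C(i,j)=0$ for $i<j$. A \emph{right $\C$-module} is a spectral functor
$\C^{\op}\to\Sp$. It is \emph{$n$-truncated} if it vanishes in degrees greater
than $n$. We write $\RMod_\C^{\leq n}\subseteq\RMod_\C$ for the subcategory of
such modules.
\end{definition}

\begin{lem}\label{lem:truncate}
The inclusion $\RMod_\C^{\leq n}\subseteq\RMod_\C$ has a left adjoint
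$M\mapsto M^{\leq n}$, and $M\to M^{\leq n}$ is an equivalence in degrees at
most $n$. Consequently, if $N$ is $n$-truncated, then $\Map(-,N)$ inverts every
map which is an equivalence in degrees at most $n$.
\end{lem}
\begin{proof}
Restriction to the full subcategory on $0,\dots,n$ has a fully faithful right
adjoint, the right Kan extension. In a degree $m>n$ this extension is a
spectrum of maps out of the restriction of $\C(-,m)$, and that restriction is
zero. So the right adjoint is extension by zero.
\end{proof}

\subsection{The Koszul dual}
Put $\Free_n=\C(-,n)$ and $T_n=\Free_n^{\leq n}$. The module $T_n$ is
concentrated in degree $n$, where its value is $\C(n,n)$.

\begin{definition}\label{def:koszul}
The \emph{Koszul dual} $K(\C)$ is the opposite of the full spectral subcategory
of $\RMod_\C$ on the modules $T_n$, so that $K(\C)(i,j)=\Map(T_j,T_i)$. The
\emph{Koszul dual} of a right $\C$-module $M$ is the right $K(\C)$-module
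$K(M)(n)=\Map(M,T_n)$.
\end{definition}

By Lemma~\ref{lem:truncate}, $K(\C)$ is directed and
$K(\C)(n,n)\simeq\C(n,n)^{\op}$.

\begin{ex}
The categories $O(\ast)$ and $\OEpi$ are directed by dimension. A right
$O(\ast)$-module is an \emph{orthogonal sequence}, with one Borel
$O(n)$-spectrum for each $n$. A right $\OEpi$-module is just an object of $\F$.
For $W\in\G_n$ put $T_W=R_W^{\leq n}$, so that
\[
T_W(U)=\begin{cases}\Sigma^\infty_+\G_n(W,U)&\text{if }\dim U=n,\\
0&\text{otherwise.}\end{cases}
\]
A right $K(\OEpi)$-module $M$ has an underlying orthogonal sequence, whose
$n$-th term is $W\mapsto M(T_W)$.
\end{ex}

\section{Weiss calculus}

We state the results of Weiss that we use, and then deduce the vanishing lemma.

\subsection{The Weiss tower and its layers}
Let $\gamma_k(V,W)$ be the vector bundle over $\Vect(V,W)$ whose fiber at $f$
is $\R^k\otimes f(V)^\perp$. Its Thom spectra form a functor $E_k^V\in\F$ of
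$W$. Note that $E_0^V=R_V$ and $E_k^0=S^{k(-)}$.

A functor $F$ is \emph{$n$-polynomial} if
$F(V)\to\lim_{0\neq U\subseteq\R^{n+1}}F(V\oplus U)$ is an equivalence for all
$V$. Write $\poly{n}\subseteq\F$ for these functors, with $\poly{-1}=0$.

\begin{thm}[Weiss]\label{thm:weiss}
Let $n\geq0$.
\begin{enumerate}
\item $F$ is $n$-polynomial if and only if $\nat(E_{n+1}^V,F)=0$ for all $V$.
\item $\poly{n-1}\subseteq\poly{n}$, and the inclusion $\poly{n}\subseteq\F$
has a left adjoint $P_n$.
\item The functor
\[
H_n:\Sp^{BO(n)}\longrightarrow\F,\qquad H_nX=(S^{n(-)}\wedge X)_{hO(n)},
\]
is fully faithful. Its essential image consists of the \emph{$n$-homogeneous}
functors, that is, the $n$-polynomial $F$ with $P_{n-1}F=0$.
\end{enumerate}
\end{thm}

These are \cite[Propositions 5.3 and 5.4, Theorems 6.3 and 7.3]{Weiss}. For the
spectrum-valued form stated here, see \cite[\S11]{BO} and
\cite[\S2 and Theorem C]{BKT}.

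The fiber $D_nF$ of $P_nF\to P_{n-1}F$ is $n$-homogeneous, and the
\emph{$n$-th derivative} is defined by the natural equivalence
$D_nF\simeq H_n\partial_nF$. Thus $\partial_kP_nF$ is $\partial_kF$ for
$k\leq n$ and is zero for $k>n$. Note also that $H_n$ preserves colimits and
sends $\Sigma^\infty_+\G_n(-,U)$ to $S^{U\otimes-}$.

\subsection{The vanishing lemma}
Let $\Loc_n\subseteq\F$ be the subcategory generated under colimits and shifts
by the $R_V$ with $\dim V\leq n$.

\begin{lem}[{cf.\ \cite[Theorem B]{BKT}}]\label{lem:vanish}
The functors $E_k^V$ are compact, and $\poly{n}\subseteq\Loc_n$. In particular,
if $G$ is $n$-polynomial and $N(V)=0$ whenever $\dim V\leq n$, then
$\nat(G,N)=0$.
\end{lem}
\begin{proof}
The sphere bundle of $\gamma_1(V,W)$ is $\Vect(V\oplus\R,W)$, and the pullback
of $\gamma_k(V,W)$ to it is $\gamma_k(V\oplus\R,W)\oplus\R^k$. This gives the
cofiber sequence of \cite[Proposition 1.2]{Weiss},
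\[
\Sigma^kE_k^{V\oplus\R}\longrightarrow E_k^V\longrightarrow E_{k+1}^V.
\]
By induction on $k$, the functor $E_k^V$ is compact and lies in
$\Loc_{\dim V+k}$. In particular $S^{k(-)}\in\Loc_k$. Since
$\Sigma^\infty_+O(k)$ generates $\Sp^{BO(k)}$, it follows that $H_k$ takes
values in $\Loc_k$. An $n$-polynomial functor is an iterated extension of its
layers $H_k\partial_kG$ for $k\leq n$, so it lies in $\Loc_n$. The last claim
follows because $\nat(R_V,N)=N(V)$.
\end{proof}

By Theorem~\ref{thm:weiss}(1) and the compactness of $E_{n+1}^V$, the
subcategory $\poly{n}$ is closed under limits and colimits.

\section{The Koszul dual action on the derivatives}

In this section we write down a functor to right $K(\OEpi)$-modules and show
that it lifts the derivatives.

\subsection{The construction}
For $F\in\F$, define $\partial^\ast F\in\F=\RMod_{\OEpi}$ by
\[
(\partial^\ast F)(U)=\nat(F,S^{U\otimes-}).
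\]
By the Yoneda lemma and the symmetry of the tensor product,
$\partial^\ast R_V\simeq S^{V\otimes-}$. The functor
$F\mapsto K(\partial^\ast F)$ is covariant and exact, and $\F$ is compactly
generated, so we may make the following definition.

\begin{definition}
Let $\partial_\ast^K:\F\to\RMod_{K(\OEpi)}$ be the colimit-preserving functor
which agrees with $K\circ\partial^\ast$ on compact objects.
\end{definition}

Evaluating on representables shows that
$\partial^K_\ast F\simeq\int^VK(S^{V\otimes-})\wedge F(V)$, which is the
formula of \cite[\S6.3]{MT}. Write $\partial_n^K:\F\to\Sp^{BO(n)}$ for the
$n$-th term of the underlying orthogonal sequence. It preserves colimits, and
\begin{equation}\label{eq:compact}
(\partial_n^KF)(W)=\nat(\partial^\ast F,T_W)
\qquad\text{for compact $F$ and $W\in\G_n$.}
\end{equation}

\subsection{Comparison with the Weiss derivatives}
\begin{thm}\label{thm:module}
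For every $n\geq0$ there is an equivalence $\partial_n^K\simeq\partial_n$ of
functors $\F\to\Sp^{BO(n)}$.
\end{thm}
\begin{proof}
\emph{Step 1: $\partial_n^K$ inverts $F\to P_nF$.}
If $\dim U\leq n$, then $S^{U\otimes-}$ is $n$-polynomial. So
$\partial^\ast E_{n+1}^V$ vanishes in dimensions at most $n$, by
Theorem~\ref{thm:weiss}(1). Since $T_W$ is $n$-truncated, \eqref{eq:compact}
and Lemma~\ref{lem:truncate} give $\partial_n^KE_{n+1}^V=0$. By
Theorem~\ref{thm:weiss}(1) again, the right adjoint of $\partial_n^K$ takes
values in $\poly{n}$. The claim follows by adjunction.

\emph{Step 2: $\partial_n^K$ vanishes on $\poly{n-1}$.}
If $\dim V<n$, then $\partial^\ast R_V\simeq S^{V\otimes-}$ is
$(n-1)$-polynomial. Since $T_W$ vanishes in dimensions less than $n$,
\eqref{eq:compact} and Lemma~\ref{lem:vanish} give $\partial_n^KR_V=0$. Hence
$\partial_n^K$ vanishes on $\Loc_{n-1}$, which contains $\poly{n-1}$ by the
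same lemma.

\emph{Step 3: $\partial_n^KH_n$ is the identity.}
For $U\in\G_n$, the functoriality of $S^{U\otimes-}$ in $U$ gives a map
$R_U\to\partial^\ast S^{U\otimes-}$ with components
\[
\Sigma^\infty_+\Vect(U,U')\longrightarrow\nat(S^{U\otimes-},S^{U'\otimes-}).
\]
If $\dim U'<n$, both sides vanish, the right side because the source is
$n$-homogeneous and the target is $(n-1)$-polynomial. If $\dim U'=n$, the map
is an equivalence because $H_n$ is fully faithful. As $S^{U\otimes-}$ is
compact, \eqref{eq:compact} and Lemma~\ref{lem:truncate} give
\[
(\partial_n^KS^{U\otimes-})(W)\simeq\nat(R_U,T_W)=\Sigma^\infty_+\G_n(W,U),
\]
naturally in $U$ and $W$. Thus $\partial_n^KH_n$ and the identity agree on the
Yoneda functor. Both preserve colimits, so they are equivalent.

The three steps give, in order, the natural equivalences
\[
\partial_n^KF\simeq\partial_n^KP_nF\simeq\partial_n^KD_nF
=\partial_n^KH_n\partial_nF\simeq\partial_nF.\qedhere
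\]
\end{proof}

\begin{rem}
In \cite{MT} the lift is presented as a left Quillen functor. To obtain this
form, choose a strict model $V\mapsto M_V$ for $V\mapsto K(S^{V\otimes-})$ with
cofibrant values. The coend $\int^VM_V\wedge F(V)$ is then left Quillen for the
projective model structures, since its right adjoint
$N\mapsto\Map(M_{(-)},N)$ preserves fibrations and acyclic fibrations.
\end{rem}

\section{The classification of Weiss towers}

Throughout this section $\C$ is either $O(\ast)$ or $K(\OEpi)$. By
Theorem~\ref{thm:module}, the derivatives define a colimit-preserving functor
$\partial_\ast:\F\to\RMod_\C$. Its right adjoint is
$\Phi(M)(V)=\Map(\partial_\ast R_V,M)$.

\subsection{The comonad}
\begin{lem}\label{lem:restrict}
The map $\partial_\ast F\to\partial_\ast P_nF$ is the $n$-truncation of
$\partial_\ast F$, and the adjunction restricts to
\[
\partial_\ast:\poly{n}\rightleftarrows\RMod_\C^{\leq n}:\Phi.
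\]
\end{lem}
\begin{proof}
The first claim is checked degreewise, and it shows that $\partial_\ast$
restricts. By Theorem~\ref{thm:weiss}(1) we have $P_nE_{n+1}^V=0$, so
$(\partial_\ast E_{n+1}^V)^{\leq n}=0$. For $n$-truncated $M$ this gives
$\nat(E_{n+1}^V,\Phi M)=\Map(\partial_\ast E_{n+1}^V,M)=0$, so $\Phi M$ is
$n$-polynomial.
\end{proof}

The comonad $\partial_\ast\Phi$ therefore preserves $\RMod_\C^{\leq n}$. The
coalgebras over its restriction are the \emph{$n$-truncated coalgebras}.

The map $\partial_\ast F\to\partial_\ast P_nF$ is a map of coalgebras, and it
is initial among maps from $\partial_\ast F$ to $n$-truncated coalgebras $B$.
Indeed, the spectrum of coalgebra maps $A\to B$ is
$\Tot\Map(A,(\partial_\ast\Phi)^\bullet B)$, and every
$(\partial_\ast\Phi)^pB$ is $n$-truncated, so Lemma~\ref{lem:truncate} applies.
Hence $\partial_\ast$ carries the Weiss tower of $F$ to the tower of
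truncations $\partial_{\leq n}F$ of the coalgebra $\partial_\ast F$.

For a coalgebra $A$, put
$\cobar(\Phi,\partial_\ast\Phi,A)=\Tot\Phi(\partial_\ast\Phi)^\bullet A$.

\subsection{Comonadic descent}
We use the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA} in its dual
form. It says that a left adjoint $L$ is comonadic if it is conservative, and
if every cosimplicial object $X^\bullet$ for which $LX^\bullet$ is split has a
totalization preserved by $L$.

\begin{thm}\label{thm:comonadic}
For every $n\geq0$, the adjunction of Lemma~\ref{lem:restrict} is comonadic, so
that
\[
\poly{n}\simeq\mathsf{CoAlg}^{\leq n}_{\partial_\ast\Phi}(\RMod_\C).
\]
For every $F\in\F$ there are equivalences
$P_nF\simeq\cobar(\Phi,\partial_\ast\Phi,\partial_{\leq n}F)$, natural in $F$,
which form an equivalence of towers.
\end{thm}
\begin{proof}
An $n$-polynomial functor with zero derivatives has zero layers, and so is
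zero. Since $\partial_\ast$ is exact, it is conservative on $\poly{n}$.

Both categories are closed under limits, so totalizations exist and may be
computed in $\F$ and $\RMod_\C$. Call a cosimplicial object $Y^\bullet$ of
$\poly{n}$ \emph{good} if
$\partial_\ast\Tot Y^\bullet\to\Tot\partial_\ast Y^\bullet$ is an equivalence.
Split objects are good, because every functor preserves their totalizations.
Extensions of good objects are good, because $\Tot$ and $\partial_\ast$ are
exact. Now suppose that $\partial_\ast X^\bullet$ is split. Each layer
$D_kX^\bullet\simeq H_k\partial_kX^\bullet$ is the image of
$\partial_\ast X^\bullet$ under a functor, so it is split as well. As
$X^\bullet$ is an iterated extension of $D_0X^\bullet,\dots,D_nX^\bullet$, it
is good. This proves comonadicity.

For $G\in\poly{n}$, the coaugmented cosimplicial object
$G\to(\Phi\partial_\ast)^{\bullet+1}G$ lies in $\poly{n}$ and splits after
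applying $\partial_\ast$. By the two properties just proved, the natural map
$G\to\cobar(\Phi,\partial_\ast\Phi,\partial_\ast G)$ is an equivalence. Apply
this natural map to the Weiss tower of $F$, and recall that
$\partial_\ast P_nF=\partial_{\leq n}F$.
\end{proof}

\begin{rem}
The same proof shows that $\partial_\ast:\poly{n}\to\RMod_\C$ is comonadic,
which is the form displayed in \cite{MT}. This functor has a right adjoint
because it preserves colimits, and that adjoint agrees with $\Phi$ on
$n$-truncated modules.
\end{rem}

\subsection{The Kuhn--McCarthy square}
Identify $\R^n\otimes V$ with the space of linear maps $\R^n\to V$, and filter
$S^{nV}$ by rank. This is a filtration by compact semialgebraic subsets, so the
inclusions are cofibrations. Its last proper stage is $\DI_n(V)$. For a Borel
$O(n)$-spectrum $X$, put $\Psi_nX=(S^{n(-)}/\DI_n\wedge X)_{hO(n)}$. There is a
natural cofiber sequence
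\begin{equation}\label{eq:cofiber}
H_nX\longrightarrow\Psi_nX\longrightarrow(\Sigma\DI_n\wedge X)_{hO(n)}.
\end{equation}

\begin{thm}\label{thm:square}
For every $n\geq0$ and $F\in\F$ there is a natural pullback square
\[
\begin{tikzcd}
P_nF\ar[r]\ar[d] & \Psi_n\partial_nF\ar[d]\\
P_{n-1}F\ar[r] & (\Sigma\DI_n\wedge\partial_nF)_{hO(n)},
\end{tikzcd}
\]
and a natural equivalence
$\Psi_nX(V)\simeq(D_{O(n)}^\vee\wedge S^{nV}/\DI_n(V)\wedge X)^{hO(n)}$.
\end{thm}
\begin{proof}
If $\dim V<n$, no map $\R^n\to V$ is injective, so $\Psi_nX(V)=0$. By
Lemma~\ref{lem:vanish},
\begin{equation}\label{eq:orth}
\nat(P_{n-1}F,\Psi_nX)=0\qquad\text{for all $F$ and $X$.}
\end{equation}
The spectrum of natural transformations $P_{n-1}\to\Psi_n\partial_n$ is an end
of such spectra, so it vanishes too. Therefore
$D_n\simeq H_n\partial_n\to\Psi_n\partial_n$ extends uniquely over
$D_n\to P_n$. Passing to cofibers gives a natural map of cofiber sequences
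\[
\begin{tikzcd}
D_nF\ar[r]\ar[d,"\simeq"'] & P_nF\ar[r]\ar[d] & P_{n-1}F\ar[d]\\
H_n\partial_nF\ar[r] & \Psi_n\partial_nF\ar[r] &
(\Sigma\DI_n\wedge\partial_nF)_{hO(n)}.
\end{tikzcd}
\]
The right square is a pullback because the left vertical map is an equivalence.

For the last claim, let $\Sym_n$ be the representation of $O(n)$ on symmetric
matrices. An injective map $\R^n\to V$ is uniquely $f\circ\exp(s)$, with $f$ an
isometric embedding and $s\in\Sym_n$. This gives an equivariant homeomorphism
\begin{equation}\label{eq:polar}
S^{nV}/\DI_n(V)\cong\Vect(\R^n,V)_+\wedge S^{\Sym_n}.
\end{equation}
The Stiefel manifold is a finite free $O(n)$-complex, so
$Z=D_{O(n)}^\vee\wedge S^{nV}/\DI_n(V)\wedge X$ is a finite iterated extension
of induced $O(n)$-spectra. Klein's natural norm map
$(D_{O(n)}\wedge Z)_{hO(n)}\to Z^{hO(n)}$ is an equivalence on induced spectra
\cite[Theorem D]{Klein}, and hence on $Z$.
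\end{proof}

This completes the proofs of Theorems~\ref{main:module}--\ref{main:square}. The
next statement is not needed for them. It shows that the right column of our
square is the one used in \cite{MT}, namely
$\Phi\partial_nF\to P_{n-1}\Phi\partial_nF$ for $\C=O(\ast)$.

\begin{prop}
The functor $(\Sigma\DI_n\wedge X)_{hO(n)}$ is $(n-1)$-polynomial, and $\Psi_n$
is right adjoint to $\partial_n$.
\end{prop}
\begin{proof}
By polar decomposition, the rank $k$ subquotient of $S^{n(-)}$ is
\[
(\Vect(\R^k,\R^n)_+\wedge S^{\Sym_k}\wedge R_{\R^k})_{hO(k)}.
\]
Suppose inductively that $R_{\R^k}$ is $k$-polynomial for $k<n$. Since
$\poly{n-1}$ is closed under colimits, it contains $\DI_n$ and
$(\Sigma\DI_n\wedge X)_{hO(n)}$. Then $R_{\R^n}$ is $n$-polynomial by
\eqref{eq:polar}, which continues the induction. Now \eqref{eq:cofiber} shows
that $\Psi_nX$ is $n$-polynomial, and together with \eqref{eq:orth} it gives
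\begin{align*}
\nat(F,\Psi_nX)&\simeq\nat(P_nF,\Psi_nX)\simeq\nat(D_nF,\Psi_nX)\\
&\simeq\nat(D_nF,H_nX)\simeq\Map(\partial_nF,X).\qedhere
\end{align*}
\end{proof}

\section{Biduality for dualizable categories}\label{sec:biduality}

This section is independent of Weiss calculus and is not used above. We prove
\cite[Theorems A and B]{MT} on the level of $\infty$-categories. As in that
paper, we reduce to modules concentrated in one degree. Such modules can then
be handled without choosing cell structures.

\subsection{The biduality theorem}
Call a directed category $\C$ \emph{dualizable} if the following conditions
hold. Each $A_n=\C(n,n)$ is $\Sigma^\infty_+G_n$ for a topological group $G_n$
whose dualizing spectrum $D_{G_n}=A_n^{hG_n}$ is a sphere. Each $\C(i,j)$ is a
finite spectrum and a finite cell $A_j$-module. A right module is
\emph{level-finite} if its values are finite spectra.

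Write $\Free'_n$ and $T'_n$ for the free and trivial modules over $K(\C)$. The
Yoneda lemma gives $KT_n\simeq\Free'_n$ and $K\Free_n\simeq T'_n$. As $K$ sends
colimits to limits, it has a contravariant adjoint $K^{-1}$, given by
$K^{-1}(N)(m)=\Map(N,T'_m)$.

\begin{thm}
If $\C$ is dualizable, then the units $M\to K^{-1}KM$ and $N\to KK^{-1}N$ are
equivalences on level-finite modules. Moreover, $K(K(\C))\simeq\C$, compatibly
with the identifications of the endomorphism rings.
\end{thm}
\begin{proof}
For a left or right $A_n$-module $X$, put $X^\ast=\Map_{A_n}(X,A_n)$. Since
$A_n$ is a finite spectrum, there is an equivalence of bimodules
$A_n\simeq A_n^\vee\wedge D_{G_n}$, in which one of the two copies of $G_n$
acts trivially on $D_{G_n}$ \cite[Part II, Theorem 3.1.4]{Rognes}. Inversion in
$G_n$ exchanges the two sides. It follows that $A_n^\vee$ is a shift of $A_n$
as a one-sided module, so $(-)^\vee$ preserves perfect modules. It also follows
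that $X^\ast\simeq X^\vee\wedge D_{G_n}$. Hence $(-)^\ast$ is an
anti-equivalence on modules which are finite as spectra, and
$X\to X^{\ast\ast}$ is an equivalence for these.

We first show that $\Free'_n(m)=\Map(T_n,T_m)$ is a perfect $A_n$-module. A
right $\C$-module concentrated in degree $i$ with value $X$ is
$X\wedge_{A_i}T_i$. The module $I_j=\C(j,-)^\vee$ is $j$-truncated, each
$I_j(i)$ is perfect over $A_i$, and $I_j(j)$ is a shift of $A_j$. So $I_j$ is
an extension of a shift of $T_j$ and an object of the thick subcategory
generated by $T_0,\dots,T_{j-1}$. By induction, $T_m$ lies in the thick
subcategory generated by $I_0,\dots,I_m$. Since $\Map(T_n,I_j)=T_n(j)^\vee$ is
either $0$ or $A_n^\vee$, the claim follows.

By Lemma~\ref{lem:truncate}, the values of $K$ and $K^{-1}$ in degrees at most
$m$ depend only on the $m$-truncation of the input. By exactness, it therefore
suffices to treat $M=X\wedge_{A_n}T_n$ with $X$ a finite spectrum. As
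$\Free'_n$ is levelwise perfect,
\[
KM\simeq\Map_{A_n}(X,\Free'_n)\simeq\Free'_n\wedge_{A_n}X^\ast.
\]
So $K^{-1}KM$ is concentrated in degree $n$, where the unit is the equivalence
$X\to X^{\ast\ast}$.

In particular $K^{-1}T'_n\simeq\Free_n$, which is levelwise perfect over $A_n$
by hypothesis. The preceding paragraph thus applies with $K$ and $K^{-1}$
exchanged, and shows that the other unit is an equivalence. Finally, $K$ is
fully faithful on level-finite modules and sends $\Free_n$ to $T'_n$. It
therefore identifies $\C$ with the opposite of the full subcategory on the
$T'_n$, which is $K(K(\C))$.
\end{proof}

\begin{thebibliography}{ADL08}

\bibitem[AC15]{AC}
G.~Arone and M.~Ching, \emph{A classification of Taylor towers of functors of
spaces and spectra}, Adv. Math. \textbf{272} (2015), 471--552.

\bibitem[AC16]{ACcross}
G.~Arone and M.~Ching, \emph{Cross-effects and the classification of Taylor
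towers}, Geom. Topol. \textbf{20} (2016), 1445--1537.

\bibitem[ADL08]{ADL}
G.~Arone, W.~G. Dwyer and K.~Lesh, \emph{Loop structures in Taylor towers},
Algebr. Geom. Topol. \textbf{8} (2008), 173--210.

\bibitem[BKT25]{BKT}
D.~Barnes, M.~K\k{e}dziorek and N.~Taggart, \emph{A Dwyer--Rezk classification
for polynomial functors in Weiss calculus}, arXiv:2508.03808.

\bibitem[BO13]{BO}
D.~Barnes and P.~Oman, \emph{Model categories for orthogonal calculus}, Algebr.
Geom. Topol. \textbf{13} (2013), 959--999.

\bibitem[Gla15]{Glasman}
S.~Glasman, \emph{Stratified categories, geometric fixed points and a
generalized Arone--Ching theorem}, arXiv:1507.01976.

\bibitem[Kle01]{Klein}
J.~R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann.
\textbf{319} (2001), 421--456.

\bibitem[Kuh04]{Kuhn}
N.~J. Kuhn, \emph{Tate cohomology and periodic localization of polynomial
functors}, Invent. Math. \textbf{157} (2004), 345--370.

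\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MT24]{MT}
C.~Malin and N.~Taggart, \emph{Koszul duality and a classification of stable
Weiss towers}, arXiv:2409.01335.

\bibitem[McC01]{McCarthy}
R.~McCarthy, \emph{Dual calculus for functors to spectra}, Contemp. Math.
\textbf{271} (2001), 183--215.

\bibitem[Mil85]{Miller}
H.~Miller, \emph{Stable splittings of Stiefel manifolds}, Topology \textbf{24}
(1985), 411--419.

\bibitem[Rog08]{Rognes}
J.~Rognes, \emph{Galois extensions of structured ring spectra. Stably
dualizable groups}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem[Wei95]{Weiss}
M.~Weiss, \emph{Orthogonal calculus}, Trans. Amer. Math. Soc. \textbf{347}
(1995), 3743--3796. Erratum, ibid. \textbf{350} (1998), 851--855.

\end{thebibliography}
\end{document}
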